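# Vacuum densities for a thick brane in AdS spacetime: reconstruction of the interior and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive scalar field with curvature coupling $\xi$ is studied for a Poincaré invariant thick brane in $(D+1)$-dimensional AdS spacetime, $D\geqslant3$. The brane may contain thin shells and need not be $Z_2$-symmetric. Unless the field is massless and conformally coupled, the vacuum expectation value of the field square on any open interval outside the brane determines the entire geometry. For $\xi$ not exceeding the conformal value, the energy density and the normal stress each have the same property. For symmetric branes obeying the null energy condition, and $\xi$ between the minimal and conformal values, the field square is bounded below by that of a thin brane and above by that of a brane with flat interior. The bounds are sharp, and for minimal and conformal couplings they extend to the energy-momentum tensor. For an even, massless, minimally coupled field the decay at large distances is slower than the known general formula suggests. Finally, for a flat core surrounded by any layer obeying the null energy condition, the interior vacuum force is compressive above an explicit mass threshold. This threshold is optimal for $0\leqslant\xi\leqslant(D-2)/4D$.

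## 1. Introduction

The brane of the Randall–Sundrum (RS) model [1] polarizes the vacuum of bulk fields. For zero thickness the resulting vacuum expectation values (VEVs) of the field square and of the energy-momentum tensor (EMT) are known [2]. Fluctuations around a particular thick de Sitter brane were studied in [3]. For a general $Z_2$-symmetric static interior, Saharian and Mkhitaryan [4, 5] expressed the exterior VEVs through the logarithmic derivative of an interior mode function. They solved the model with flat interior and found a compressive interior force for minimal and conformal couplings. A spherical analogue is treated in [6]. These general formulae require the interior mode equation to be solved for each brane separately. They leave open how much of the interior is encoded in the VEVs, and which values the VEVs can take for physically reasonable branes.

Inverse questions have been considered in other settings. Permittivities have recently been inferred from Casimir forces by machine learning [7], and scale factors from particle production data [8]. A warp factor is known to be determined by the Steklov spectrum [9], through the Borg–Marchenko theorem [10, 11]. We are not aware of a uniqueness result for a hidden geometry in which the data consist of one local vacuum density.

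Here we answer both questions for Poincaré invariant branes. We invert the integral representation of the VEVs explicitly and show that the exterior densities determine the whole metric. We then find their extreme values over all symmetric interiors of given thickness that obey the null energy condition (NEC). We also correct two asymptotic statements of [5], and extend its result on the force to a class of geometries and to intermediate couplings.

Section 2 gives the Wightman function and the properties of the radial equation needed later. Section 3 contains the reconstruction, the bounds and the behavior at large distances. Branes with a flat core are considered in Section 4, and Section 5 summarizes the results.

## 2. Wightman function

We set the AdS curvature radius to unity and write the line element as

$$ds^2=b^{-2}(z)\,(dt^2-d\mathbf x^2-dz^2),\qquad b(z)=z\quad\text{for }z\geqslant1. \tag{1}$$

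The function $b$ is positive and locally Lipschitz, and $b'$ has locally bounded variation. Jumps of $b'$ describe thin shells. Two types of background are allowed:

* An *orbifold*, with fixed plane at $z_0=1-L$ and a field that is either even or odd under reflection. The proper distance from the fixed plane is $y=\int_{z_0}^z dz/b$. Its value at $z=1$ is denoted by $a$, so that $z=e^{y-a}$ outside. We call $L$ the conformal and $a$ the proper half-thickness.
* A *two-sided brane*, for which $z_0=-\infty$ and $b'=-k_-<0$ is constant for all sufficiently negative $z$. No reflection symmetry is assumed.

The field obeys $(\nabla_i\nabla^i+m^2+\xi R)\varphi=0$, with $m\geqslant0$ and $R=2Dbb''-D(D+1)b'^2$. With $\xi_D=(D-1)/4D$, define

$$\beta=4D(\xi_D-\xi),\qquad \gamma=\frac{\beta+1}{2},\qquad c=D\xi\beta,\qquad \nu^2=\gamma^2+c+m^2 .$$

Equivalently, $\nu^2=1/4+m^2+(D+1)\beta/4$. We assume that $\nu>0$, and likewise for the corresponding index in the second AdS region.

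For Euclidean momentum of magnitude $p$ along the brane, write the radial function as $b^{2D\xi}F=b^{(D-1)/2}\psi$. With $h=b'/b$ and $\omega=(p^2+m^2/b^2)^{1/2}$, the field equation takes the two equivalent forms

$$b^{\beta}(b^{-\beta}F')'=(\omega^2+ch^2)F, \tag{2}$$

$$\psi''=(p^2+V)\psi,\qquad V=\frac{m^2}{b^2}+\frac\beta4\left[(D+1)h^2-2\frac{b''}{b}\right]. \tag{3}$$

The potential $V$ is a locally finite measure. Equation (2) does not contain $b''$, so $F$ and $F'$ are continuous across shells.

From now on $F$ and $\psi$ denote the solution that obeys the condition at the left end. This is $F'(z_0)=0$ for an even field, $F(z_0)=0$ for an odd field, and decay as $z\to-\infty$ for a two-sided brane. We normalize it by $F(1)=\psi(1)=1$ and introduce

$$M(p)=F'(1),\qquad M_0(p)=\gamma+\frac{pI_\nu'(p)}{I_\nu(p)},\qquad s(p)=-\gamma-\frac{pK_\nu'(p)}{K_\nu(p)}=\nu-\gamma+\frac{pK_{\nu-1}(p)}{K_\nu(p)} .$$

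As in [4], the vacuum is assumed stable, meaning that $-\partial_z^2+V\geqslant0$. This has two consequences for $p>0$. First, $\psi>0$ for $z>z_0$, since a solution cut off at a zero would be a trial function of negative energy. Second, $M+s>0$, since this is the quadratic form of $-\partial_z^2+V+p^2$ evaluated on $\psi$ joined continuously at $z=1$ to the decaying solution. Green's identity also gives

$$\frac{dM}{d(p^2)}=\int_{z_0}^1 b^{-\beta}F^2\,dz>0 . \tag{4}$$

For $0\leqslant\xi\leqslant\xi_D$ one has $\beta,c\geqslant0$. The quadratic form of (2) is then nonnegative, stability is automatic, and the Dirichlet principle gives

$$M(p)=\min_{G(1)=1}\int_{z_0}^1 b^{-\beta}\left[G'^2+\left(p^2+\frac{m^2+cb'^2}{b^2}\right)G^2\right]dz\geqslant0 . \tag{5}$$

For an odd field the trial functions also vanish at $z_0$.

In the region $z>1$ we have $F\propto z^\gamma[I_\nu(pz)+\rho(p)K_\nu(pz)]$. Matching at $z=1$ and using $M_0+s=1/(I_\nu K_\nu)$, we get

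$$\rho(p)=\frac{I_\nu(p)}{K_\nu(p)}\,\frac{M_0-M}{M+s}=\frac{1}{K_\nu^2(p)\,(M+s)}-\frac{I_\nu(p)}{K_\nu(p)} . \tag{6}$$

The radial Euclidean Green function is $(zz')^{D/2}[I_\nu(pz_<)+\rho K_\nu(pz_<)]K_\nu(pz_>)$, and its first term is that of free AdS spacetime. Continuing to real time, we find that for $z+z'>2+|t-t'|$ the brane induced part of the Wightman function is

$$\langle\varphi(x)\varphi(x')\rangle_{\rm b}=\frac{2(zz')^{D/2}}{(2\pi)^D}\int d\mathbf k\,e^{i\mathbf k\cdot(\mathbf x-\mathbf x')}\int_k^\infty dp\,p\,\rho(p)K_\nu(pz)K_\nu(pz')\frac{\cosh[\sqrt{p^2-k^2}\,(t-t')]}{\sqrt{p^2-k^2}} . \tag{7}$$

For an even field this is the result of [4, 5], whose coefficient $\mathcal R$ equals $\gamma-M$. We normalize modes on one copy of the orbifold, so our VEVs are twice theirs.

Two estimates will be needed. By (4) and the positivity of $M+s$, we have $M(p)+s(p)>s(p)-s(p')$ for $0<p'<p$. Letting $p'\to0$ gives $M+s\geqslant pK_{\nu-1}/K_\nu$. Hence every stable background obeys $-I_\nu/K_\nu<\rho\leqslant I_{\nu-1}/K_{\nu-1}$, and in particular

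$$|\rho(p)|\leqslant{\rm const}\cdot\min(1,p)^{\kappa}\,e^{2p},\qquad \kappa=\max(2\nu-2,0). \tag{8}$$

Next, let $S$ solve (3) with $S(1)=0$ and $S'(1+)=1$. For fixed $z\in(z_0,1)$, and $p\to\infty$ with $|\arg p|\leqslant\pi/4$,

$$\psi=e^{-p(1-z)}[1+o(1)],\qquad \psi'/\psi=p\,[1+o(1)],\qquad S=O\big(e^{p(1-z)}/p\big). \tag{9}$$

To see this, write (3) as a Volterra equation with kernel $p^{-1}\sinh[p(z-z')]\,V(dz')$. After the growing exponential is factored out, the integral operator on a compact interval has norm $O(1/p)$, so the free solution gives the leading term. For $S$ we start from $z=1$. For $\psi$ we start from $z_0$, or from a point of the second AdS region, where the asymptotics of the Macdonald function give $\psi'/\psi=p+O(1)$.

## 3. Vacuum expectation values outside the brane

Let $O$ stand for $\varphi^2$, $T_0^0$ or $T_D^D$. The components of the EMT along the brane all equal $T_0^0$. The kernels found in [4, 5] do not depend on the interior. Written in terms of $s=s(x)$, they give

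$$\langle O\rangle_{\rm b}=B_Dz^D\int_0^\infty dp\,p^{D-1}\rho(p)\,K_\nu^2(pz)\,w_O(pz),\qquad B_D=\frac{2}{(4\pi)^{D/2}\Gamma(D/2)} . \tag{10}$$

Here $w_O=1$ for the field square, while for $T_D^D$ and $T_0^0$

$$w_D(x)=\frac{x^2+m^2-c-s^2}{2},\qquad w_0(x)=\frac{\gamma(x^2+m^2-c+s^2)-x^2-2cs}{D}. \tag{11}$$

By (8), the integrand is $O(p^{D-3})$ at small $p$, and the VEVs are analytic for ${\rm Re}\,z>1$. Substituting $x=pz$ and using dominated convergence shows that they are bounded as $z\to\infty$. They tend to zero if $\rho(0+)=0$.

With $\vartheta=z\partial_z$, the continuity equation and the trace relation read

$$D\langle T_0^0\rangle_{\rm b}=(D-\vartheta)\langle T_D^D\rangle_{\rm b},\qquad 4(D+1-\vartheta)\langle T_D^D\rangle_{\rm b}=[\beta\vartheta(\vartheta-D)+4m^2]\langle\varphi^2\rangle_{\rm b}. \tag{12}$$

Both follow from (11) and the Bessel equation in the form $xs'=s^2+2\gamma s-x^2-m^2-c$.

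### 3.1. Reconstruction of the interior geometry

We first invert (10). For $\alpha>2\nu$ one has the standard integrals [12]

$$\mathcal K(\alpha)\equiv\int_0^\infty x^{\alpha-1}K_\nu^2(x)\,dx=\frac{\sqrt\pi\,\Gamma(\alpha/2)\Gamma(\alpha/2+\nu)\Gamma(\alpha/2-\nu)}{4\,\Gamma((\alpha+1)/2)}, \tag{13}$$

$$\int_0^1u^\alpha P_{\nu-1/2}(2u^2-1)\,du=\frac{\Gamma^2((\alpha+1)/2)}{2\,\Gamma(\alpha/2+1+\nu)\Gamma(\alpha/2+1-\nu)},$$

where $P_\mu$ is the Legendre function. By the duplication formula, their product multiplied by $(\alpha^2-4\nu^2)/\pi$ equals $2^{-\alpha}\Gamma(\alpha)$. Uniqueness of the Mellin transform then gives

$$e^{-2x}=\frac1\pi\left[(x\partial_x)^2-4\nu^2\right]\int_0^1P_{\nu-1/2}(2u^2-1)\,K_\nu^2(x/u)\,du .$$

Setting $x=pz$ and integrating against $p^{D-1}\rho(p)$, we obtain the inversion formula

$$\int_0^\infty dp\,p^{D-1}\rho(p)\,e^{-2pz}=\frac{\vartheta^2-4\nu^2}{\pi B_D}\int_0^1du\,P_{\nu-1/2}(2u^2-1)\left(\frac uz\right)^{D}\langle\varphi^2\rangle_{\rm b}(z/u). \tag{14}$$

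To justify the interchanges for $z>1$, choose $\lambda<1$ with $\lambda z>1$. For $j\leqslant2$ and $u\leqslant1$ one has $|(x\partial_x)^jK_\nu^2(x/u)|\leqslant{\rm const}\cdot K_\nu^2(\lambda x)$. The Legendre function has at most a logarithmic singularity at $u=0$. All integrals therefore converge absolutely by (8).

The right-hand side of (14) involves exterior points only, and the left-hand side is a Laplace transform. Consider now two backgrounds, labelled $1$ and $2$, with the same $D$, $m$ and $\xi$, for which $\langle\varphi^2\rangle_{\rm b}$ agrees on an open interval in $z>1$. By analyticity it agrees for all $z>1$. Then (14) gives $\rho_1=\rho_2$, and (6) gives $M_1=M_2$. These functions are meromorphic in ${\rm Re}\,p>0$, so the equality extends there.

To pass from $M$ to $V$ we use Bennewitz's argument [11]. The solutions $\psi_1,\psi_2$ have the same Cauchy data at $z=1+$. Thus $\psi_j=C_j+(M-\beta/2)S_j$, where $C_j(1)=1$ and $C_j'(1+)=0$. For fixed $z<1$ interior to both backgrounds, the combination

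$$E(p)=S_1\psi_2-S_2\psi_1=S_1C_2-S_2C_1$$

is an even entire function of exponential type. By (9) and evenness, it tends to zero along the four rays $\arg p=\pm\pi/4,\pm3\pi/4$. The Phragmén–Lindelöf and Liouville theorems give $E\equiv0$, so $S_1/\psi_1=S_2/\psi_2$ for $p>0$. Since $(S/\psi)'=\psi^{-2}$ and $\psi>0$, we obtain $\psi_1=\psi_2$, and hence $V_1=V_2$, on the common range of $z$.

The two ranges coincide. Suppose that background 1 ended at an interior point of background 2. At that point $\psi_1$ would either vanish or have a logarithmic derivative independent of $p$, contradicting (9) for $\psi_2$. If both end at a finite $z_0$, the vanishing or nonvanishing of $\psi(z_0)$ fixes the parity.

It remains to recover $b$. If $\beta=0$ and $m>0$, then $V=m^2/b^2$. If $\beta\neq0$, put $g=\ln(b_1/b_2)$. The equality $V_1=V_2$ becomes

$$g''=\frac{D-1}{2}(h_1+h_2)\,g'+\frac{2m^2}{\beta}\,(b_1^{-2}-b_2^{-2}).$$

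The right-hand side is locally bounded, so $g'$ is locally Lipschitz even when shells are present. On compact intervals $|g''|\leqslant{\rm const}\cdot(|g|+|g'|)$. As $g=0$ for $z\geqslant1$, Gronwall's inequality gives $g\equiv0$.

For $\xi\leqslant\xi_D$ the EMT can serve as the data. If $\langle T_0^0\rangle_{\rm b}$ agrees for the two backgrounds, then by (12) the normal stresses differ by ${\rm const}\cdot z^D$, and boundedness forces the constant to vanish. If $\langle T_D^D\rangle_{\rm b}$ agrees, the difference $\Delta$ of the field squares obeys $[\beta\vartheta(\vartheta-D)+4m^2]\Delta=0$. There are three cases:

* For $\beta=0$ and $m>0$, this says directly that $\Delta=0$.
* For $\beta>0$ and $m>0$, both characteristic exponents have positive real part, so the only bounded solution is zero.
* For $\beta>0$ and $m=0$, a bounded solution is constant, and the constant vanishes because $\rho(0+)=0$. For $\xi\leqslant0$ this limit follows from (8), since $\nu>1$. For $\xi>0$ it follows from (6), since $M+s\geqslant\nu-\gamma>0$.

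We have proved the following statement.

*Let the vacuum be stable and $(\xi,m)\neq(\xi_D,0)$. The values of $\langle\varphi^2\rangle_{\rm b}$ on any open exterior interval determine the type of the background, the function $b(z)$ on its whole range and, for an orbifold, the parity of the field. For $\xi\leqslant\xi_D$ the same is true of $\langle T_0^0\rangle_{\rm b}$ and of $\langle T_D^D\rangle_{\rm b}$.*

The position of the brane boundary need not be known, because a rescaling of coordinates brings any plane of the AdS region to $z=1$. The excluded case is a true exception. There $V=0$, and $M$ equals $p\tanh pL$, $p\coth pL$ or $p$ for even, odd and two-sided fields respectively, whatever the function $b$.

### 3.2. Sign and sharp bounds

For the metric (1), the NEC states that $b$ is convex (see, e.g., [13]). On an orbifold this refers to the even extension of $b$, so that

$$b''\geqslant0,\qquad 0\leqslant b'\leqslant1,\qquad z\leqslant b\leqslant1\quad\text{for }z_0<z<1. \tag{15}$$

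For a two-sided brane with $k_-\leqslant1$ one still has $b''\geqslant0$, $|b'|\leqslant1$ and $b\geqslant z$.

Take $\xi\leqslant\xi_D$, and either an even field or a two-sided brane of this kind. Then $\nu\geqslant1/2$, and for $z>0$ equation (3) gives

$$V\leqslant\frac{\nu^2-1/4}{b^2}\leqslant V_0\equiv\frac{\nu^2-1/4}{z^2}.$$

Let $\psi_0=\sqrt z\,I_\nu(pz)$ and $W=\psi\psi_0'-\psi'\psi_0$. Then $W'=(V_0-V)\psi\psi_0\geqslant0$, and $W(1+)=I_\nu(p)(M_0-M)$.

If $z_0>0$, then $\psi'(z_0+)=-\beta h\psi/2\leqslant0$, so $W(z_0+)>0$. If $z_0\leqslant0$ and $\nu=1/2$, then $W(0+)>0$. If $z_0\leqslant0$ and $\nu>1/2$, then $W(0+)=0$ and $V_0>V$ near $z=0$. In each case $M<M_0$, so for a stable vacuum

$$\rho(p)>0,\qquad \langle\varphi^2\rangle_{\rm b}>0\qquad(\xi\leqslant\xi_D). \tag{16}$$

To treat the EMT, and later the force, we need an inequality for the solution $F_+$ of (2) that decays as $z\to\infty$. The method is the Riccati comparison familiar from bounds on ratios of Bessel functions [14]. Take an orbifold obeying the NEC, let $0\leqslant\xi\leqslant\xi_D$, and set $\sigma=-F_+'/F_+$. Multiplying (2) by $b^{-\beta}F_+$ and integrating to infinity gives $F_+F_+'<0$. Hence $\sigma$ is finite and positive. It obeys $\sigma'=\sigma^2+\beta h\sigma-\omega^2-ch^2$, from which

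$$(\omega-\sigma)'=(\omega+\sigma+\beta h)(\omega-\sigma)-\frac{b'}{b^2}J,\qquad J=\beta X+\frac{m^2}{X}-cb',$$

where $X=b\omega>m$. At infinity $\omega$ and $\sigma$ both tend to $p$, so

$$(\omega-\sigma)(z)=\int_z^\infty dz'\,\frac{b'}{b^2}\,J\,\exp\left[-\int_z^{z'}(\omega+\sigma+\beta h)\,dz''\right]. \tag{17}$$

For $\beta\geqslant1$ one has $\beta X+m^2/X>(1+\beta)m$. For $\beta<1$ one has $\beta X+m^2/X\geqslant2m\sqrt\beta$, with equality for at most one $X$ unless $\beta=m=0$. Accordingly, define

$$m_*=\begin{cases}D\xi\beta/(1+\beta),&\beta\geqslant1,\\[2pt] D\xi\sqrt\beta/2,&0\leqslant\beta\leqslant1.\end{cases} \tag{18}$$

If $m\geqslant m_*$ and $(\xi,m)\neq(\xi_D,0)$, the integrand of (17) is nonnegative, and it is positive almost everywhere in the AdS region. Under these conditions

$$0<\sigma<\omega\qquad\text{for all }z\geqslant z_0,\ p>0. \tag{19}$$

For minimal and conformal couplings $c=m_*=0$. At $z=1$, inequality (19) then reads $0<s(x)<\sqrt{x^2+m^2}$, so $w_D>0$. For $\xi=0$, $w_0>0$ follows from $\gamma=D/2>1$. For $\xi=\xi_D$ and $m>0$ one has $2Dw_0=m^2+s^2-x^2$. This is positive because $s\geqslant x$, which expresses the decrease of

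$$\sqrt x\,e^xK_\nu(x)\propto\int_0^\infty e^{-t}\,[t(1+t/2x)]^{\nu-1/2}\,dt .$$

Thus all three kernels in (10) are positive in these cases, and the sign (16) extends to the EMT.

We now compare branes of equal thickness. There are two reference geometries. The *flat* one has $b=1$ in the interior. The *thin* one has $b=z$ down to the fixed plane, and is the RS model with the brane at $z_0>0$.

At fixed $L$, the integrand of (5) is nonincreasing in $b$ and nondecreasing in $b'^2$. By (15), for every trial function it lies between the flat and the thin integrands. Taking minima gives

$$M_{\rm flat}\leqslant M\leqslant M_{\rm thin}. \tag{20}$$

A similar monotonicity is used for Steklov eigenvalues in [15]. To work at fixed proper thickness, rewrite the integral in (5) as

$$\int_0^a\left\{b^{-\beta-1}\left[(\partial_yG)^2+\big(m^2+c\,(\partial_y\ln b)^2\big)G^2\right]+p^2b^{1-\beta}G^2\right\}dy .$$

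Here $0\leqslant\partial_y\ln b=b'\leqslant1$, and so $e^{y-a}\leqslant b\leqslant1$. For $\beta\geqslant1$, that is, for $\xi\leqslant(D-2)/4D$, the same argument gives (20) at fixed $a$.

By (6), $\rho$ decreases with $M$. Therefore, at every exterior point,

$$\boxed{\ \langle O\rangle_{\rm b}^{\rm thin}\leqslant\langle O\rangle_{\rm b}\leqslant\langle O\rangle_{\rm b}^{\rm flat}\ } \tag{21}$$

*These bounds hold for even and odd fields on every orbifold obeying the NEC. They apply to $O=\varphi^2$ for $0\leqslant\xi\leqslant\xi_D$, and to $O=T_0^0,\,T_D^D$ for $\xi=0$ and $\xi=\xi_D$, with any mass. The reference branes have the same $L$ as the given one. For $\xi\leqslant(D-2)/4D$ they may instead be taken with the same $a$.*

At fixed $L$ the thin geometry exists only for $L<1$, while at fixed $a$ it always exists, with $z_0=e^{-a}$. Both reference branes obey the NEC, so the bounds are attained. Moreover, if $(\xi,m)\neq(\xi_D,0)$, equality at a single point forces the two functions $\rho$ to coincide, since the kernel is positive. By Section 3.1 the brane is then the reference one. For a symmetric two-sided brane $\rho$ is the mean of the even and odd coefficients, so (21) holds there as well.

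### 3.3. Large distances

In [4, 5] the brane induced VEVs are found to decay as $z^{-2\nu}$, with a coefficient whose denominator is $\mathcal R(a,0)-\nu=-[M(0)+s(0)]$. For an even field with $m=\xi=0$, the function $F=1$ solves (2) at $p=0$, and $\nu=\gamma=D/2$. The denominator therefore vanishes for every interior, and that asymptotic formula does not apply.

In this case (4) and $s\sim p^2/(D-2)$ give, as $p\to0$,

$$M+s\sim Np^2,\qquad \rho\sim\frac{p^{D-2}}{2^{D-2}\Gamma^2(D/2)\,N},\qquad N=\int_{z_0}^\infty b^{1-D}dz .$$

The bound (8) allows the limit $z\to\infty$ to be taken under the integral in (10) after the substitution $x=pz$. The same applies to the derivatives appearing in (12). We find

$$\langle\varphi^2\rangle_{\rm b}\sim\frac{B_D\,\mathcal K(2D-2)}{2^{D-2}\Gamma^2(D/2)\,N}\,z^{2-D}, \tag{22}$$

$$\langle T_D^D\rangle_{\rm b}\sim\frac{(D-1)^2(D-2)}{2(2D-1)}\langle\varphi^2\rangle_{\rm b},\qquad \langle T_0^0\rangle_{\rm b}\sim\frac{2(D-1)}{D}\langle T_D^D\rangle_{\rm b},$$

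with $\mathcal K$ defined in (13). The decay is $e^{-(D-2)y}$ rather than $e^{-Dy}$. For $D=4$, formula (22) reads $\langle\varphi^2\rangle_{\rm b}\sim1/(5\pi^2Nz^2)$. No energy condition has been used here. The interior enters only through $N$, the normalization integral of the graviton zero mode, which fixes the ratio of the bulk and brane Newton constants [1].

## 4. Models with a flat core

### 4.1. Exterior region

For the model with flat interior [4, 5], an analogue of the flower-pot string [16], one has $L=a$. For an even field the two sides of (21) are obtained from (6) and (10) with

$$M_{\rm flat}=\sqrt{p^2+m^2}\,\tanh\big(a\sqrt{p^2+m^2}\big),\qquad \rho_{\rm thin}=-\left.\frac{xI_\nu'(x)+\gamma I_\nu(x)}{xK_\nu'(x)+\gamma K_\nu(x)}\right|_{x=pz_0}.$$

Since $M_{\rm flat}\geqslant0$, the flat model is in turn bounded above by an RS brane placed at $z=1$. Let $\langle O\rangle^{\rm RS}_{\rm b}(d)$ denote the VEV at proper distance $d$ from an RS brane. For an even minimally coupled field of any mass, every interior obeying the NEC then satisfies

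$$\langle O\rangle^{\rm RS}_{\rm b}(y)\leqslant\langle O\rangle_{\rm b}(y)\leqslant\langle O\rangle^{\rm RS}_{\rm b}(y-a). \tag{23}$$

The error of the zero thickness approximation is thus at most the effect of displacing the thin brane by $a$.

The flat model also shows that the range of $\xi$ in (16) cannot be enlarged. At large $p$, up to terms $O(1/p)$, one has $M_{\rm flat}=p$, $M_0=p+\beta/2$ and $s=p-\beta/2$. For $\beta\neq0$ this gives $\rho\sim\beta e^{2p}/(4\pi p)$, and therefore

$$\langle\varphi^2\rangle_{\rm b}\sim\frac{\beta\,B_D\,\Gamma(D-2)}{2^{D+1}(y-a)^{D-2}},\qquad y\to a+. \tag{24}$$

For every $\xi>\xi_D$ this is negative, and the vacuum is stable if $m^2>-c$. After allowing for normalization, the coefficient in (24) agrees with the one given in [5] for the inner side of the boundary. It corrects the one given there for the outer side, which does not vanish for a massless conformal field although $\langle\varphi^2\rangle_{\rm b}$ is then finite at $y=a$.

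### 4.2. Interior region

Now let the geometry be flat for $y<a_c$, where $0<a_c\leqslant a$, and arbitrary subject to the NEC for $a_c<y<a$. We take an even field with $0\leqslant\xi\leqslant\xi_D$. In the core $b$ is constant. The proper momentum is $q=bp$, and $X=\sqrt{q^2+m^2}$. Matching to $F_+$ at $y=a_c$ gives the radial Green function

$$\frac{\cosh(Xy_<)\,e^{-Xy_>}+2U\cosh(Xy)\cosh(Xy')}{X},\qquad U=\frac{re^{-2a_cX}}{1-re^{-2a_cX}},\qquad r=\left.\frac{\omega-\sigma}{\omega+\sigma}\right|_{y=a_c}.$$

The first term describes a Neumann plate in Minkowski spacetime, and its renormalized normal stress vanishes. The stress of the second term is obtained by applying $(X^2-\partial_y\partial_{y'})/2$ at $y'=y$ and integrating over momenta:

$$\langle T_D^D\rangle^{\rm(int)}=B_D\int_0^\infty dq\,q^{D-1}X\,\frac{re^{-2a_cX}}{1-re^{-2a_cX}} . \tag{25}$$

For $a_c=a$ this reduces to the expression in [4, 5]. The interior pressure on the boundary of the core is $-\langle T_D^D\rangle^{\rm(int)}$. Inequality (19) says that $0<r<1$, which gives the following result.

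*If $m\geqslant m_*$ and $(\xi,m)\neq(\xi_D,0)$, the interior vacuum force compresses the core, for every core thickness and every surrounding layer obeying the NEC. It is weaker than the force between two Neumann plates at separation $a_c$, which corresponds to $r=1$.*

To examine the threshold, take $a_c=a$, $0<\xi<\xi_D$ and $m<c/(1+\beta)$. The last condition is equivalent to $s(0)=\nu-\gamma>m$. Hence $r\leqslant-\varepsilon<0$ on some interval $0<q\leqslant2q_1$, while $|r|<1$ for all $q>0$.

For large $a$, the range $q<q_1$ contributes to (25) a negative amount of magnitude at least ${\rm const}\cdot e^{-2aX(q_1)}$. The range $q>2q_1$ contributes only $O(e^{-2aX(2q_1)})$. The stress is therefore negative, and the force tends to expand the brane.

For $a\to0$ we use $r\sim\beta/4q$ at large $q$, together with $U>-1$. By monotone convergence, (25) tends to $+\infty$. By continuity, the force vanishes at some intermediate thickness.

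For $\beta\geqslant1$ one has $m_*=c/(1+\beta)$. Consequently, *for $0\leqslant\xi\leqslant(D-2)/4D$ the force is compressive for all the geometries considered here if and only if $m\geqslant m_*$.*

## 5. Conclusion

We have studied how the vacuum densities outside a thick brane in AdS spacetime depend on its interior. Formula (14) recovers the coefficient $\rho$ from the exterior field square, and this coefficient fixes the metric. Except for a massless conformal field, the density on an arbitrarily short interval thus determines the thickness, the warp factor, all shells and, for an asymmetric brane, the curvature on the other side. This is a statement about exact data, and we have not estimated its sensitivity to errors.

Under the NEC the densities can be bounded without solving the interior equation. For an even field the induced field square is positive when $\xi\leqslant\xi_D$. The thin brane and the flat interior of [4, 5] are the two extremes among all symmetric branes of a given thickness, as expressed by (21). For the EMT these bounds have been established for minimal and conformal couplings. For an even, massless, minimally coupled field the behavior at large distances is given by (22).

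For a flat core, the interior force is compressive above the mass (18), whatever the surrounding layer. The threshold is exact for $0\leqslant\xi\leqslant(D-2)/4D$. For $(D-2)/4D<\xi<\xi_D$ we have located it only between $c/(1+\beta)$ and $m_*$. For every coupling strictly between the minimal and conformal values, a sufficiently light field reverses the force in a sufficiently thick brane with flat interior.
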